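\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\l{\lambda}
\def\L{\Lambda}
\def\de{\partial}
\def\na{\nabla}
\def\Om{\Omega}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\cQ{\mathcal{Q}}

\begin{document}
\title[The Hardy-Sobolev equation in dimension three]{Uniqueness and resonance for the Hardy-Sobolev equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the positive finite energy solutions of
\[
-\Delta u-\frac{\l}{|x|^2}u=u^5\quad\hbox{in }\R^3
\]
with $\l<0$. We show that for small $|\l|$ the radial solution is the only one up to dilations, which is false in dimension $N\ge5$. We also prove a priori bounds for all $\l<0$ outside a discrete set of resonant values. The first of these values is explicit, and a branch of nonradial solutions blows up there. The main tool is an $H^2$ estimate for $u^{-2}$.
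\end{abstract}
\maketitle

\section{Introduction, main results and outline of the proofs}

We are concerned with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u-\frac{\l}{|x|^2}u=u^{\frac{N+2}{N-2}}&\hbox{in }\R^N\\
u>0,\quad u\in D^{1,2}(\R^N),
\end{array}\right.
\end{equation}
where $N\ge3$ and $\l<\frac{(N-2)^2}4$. It is invariant under the dilations $u\mapsto\delta^{\frac{N-2}2}u(\delta\,\cdot)$, and up to these it has exactly one radial solution.

Terracini \cite{T} proved that there is no other solution if $\l>0$, and that there are nonradial ones if $\l$ is very negative. Dancer, Gladiali and Grossi \cite{DGG} showed that the radial solution has Morse index larger than one for every $\l<0$. They found the values of $\l$ at which it degenerates, and nonradial branches issuing from them. Bonheure, Casteras and Gladiali \cite{BCG} proved that some of these branches are unbounded. They asked whether this happens in the direction of $\l$, the obstacle being the lack of a priori bounds. For $N\ge5$ and every $\l<0$, Musso and Wei \cite{MW} constructed infinitely many solutions, with unbounded energy. For the weighted subcritical version of \eqref{P}, Dolbeault, Esteban and Loss \cite{DEL} proved that uniqueness holds exactly as long as the radial solution is linearly stable.

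All this suggests that uniqueness is lost as soon as $\l<0$. We prove that in dimension three it is not. From now on $N=3$, and we write
\[
\nu=\sqrt{1-4\l},\qquad u_\l(x)=(3\nu^2)^{\frac14}\,\frac{|x|^{\frac{\nu-1}2}}{(1+|x|^{2\nu})^{\frac12}}
\]
for the radial solution.

\begin{theorem}\label{T1}
There exists $\bar\l<0$ such that, for $\bar\l<\l<0$, every solution of \eqref{P} is a dilation of $u_\l$.
\end{theorem}

Theorem \ref{T1} comes from a compactness analysis which is valid for all negative $\l$. Every solution has exactly one dilation which is invariant under the Kelvin transform $u\mapsto|x|^{-1}u(x/|x|^2)$, see Section \ref{s31}. We denote by $\cS_\l$ the set of Kelvin invariant solutions. Let $G_\l$ be the Green function of $-\Delta-\l|x|^{-2}$, and let
\[
m(\l)=\lim_{x\to\xi}\Big(G_\l(\xi,x)-\frac1{4\pi|x-\xi|}\Big),\qquad \xi\in S^2.
\]
We call $\l<0$ \emph{resonant} if there are distinct points $\xi_1,\dots,\xi_k\in S^2$ and numbers $a_1,\dots,a_k>0$ such that, for every $i$,
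\begin{equation}\label{res}
a_i\,m(\l)+\sum_{j\ne i}a_jG_\l(\xi_i,\xi_j)=0,\qquad \sum_{j\ne i}a_j\na_{\xi_i}G_\l(\xi_i,\xi_j)=0,
\end{equation}
where the gradient is taken along $S^2$. Let $\cR$ be the set of resonant values. Finally, let $\l^*$ be the unique negative root of
\begin{equation}\label{star}
\sum_{n=0}^\infty\Big(1-\frac{4n+1}{\sqrt{(4n+1)^2-4\l}}\Big)=\frac14 .
\end{equation}
The first term shows that $\l^*>-\frac14$. Numerically $\l^*\approx-0.167$.

\begin{theorem}\label{T2}
i) The set $\cR$ has finitely many points in every bounded interval, and $\max\cR=\l^*$.

ii) Let $\l_n\to\l<0$ and $u_n\in\cS_{\l_n}$. Then $u_n$ is bounded in $D^{1,2}(\R^3)$, and along a subsequence one of the following holds.
\begin{itemize}
\item[a)] $u_n$ is bounded in $L^\infty(\R^3)$ and converges in $D^{1,2}(\R^3)$ to an element of $\cS_\l$.
\item[b)] There are $c_n\to0^+$ and a solution $(\xi_i,a_i)_{i\le k}$ of \eqref{res} such that
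\[
\frac{u_n}{c_n}\to\sum_{i=1}^ka_iG_\l(\xi_i,\cdot)\quad\hbox{in }C^2_{loc}(\R^3\setminus\{0,\xi_1,\dots,\xi_k\}).
\]
\end{itemize}
In particular $\cS_\l$ is compact for every $\l\in(-\infty,0)\setminus\cR$.
\end{theorem}

Thus solutions with unbounded energy, like those of \cite{MW}, do not exist in $\R^3$ for any $\l<0$.

Next we show that blow-up does occur at $\l^*$. Consider the functions which are invariant under rotations about the $x_3$-axis and even in $x_3$. We call such a function \emph{polar} if, on each sphere $|x|=r$, it is nondecreasing in $|x_3|$, and \emph{equatorial} if it is nonincreasing in $|x_3|$. Let $X=D^{1,2}(\R^3)\cap L^\infty(\R^3)$. Take the closure in $(-\infty,0]\times X$ of the set of pairs $(\l,u)$ with $u\in\cS_\l$ nonradial and polar. Let $\cC_{pol}$ be its connected component through $(-\frac12,u_{-1/2})$, and define $\cC_{eq}$ in the same way. The value $-\frac12$ is the first negative bifurcation value of \cite{DGG}. We shall use the following result.

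\begin{theorem}[{\cite[Theorem 1.3]{BCG}}]\label{TB}
The continua $\cC_{pol}$ and $\cC_{eq}$ are unbounded in $(-\infty,0]\times X$.
\end{theorem}

For the polar branch, the question of \cite{BCG} has a negative answer.

\begin{theorem}\label{T3}
The parameter $\l$ is bounded on $\cC_{pol}$. There are sequences $(\l_n,u_n)\in\cC_{pol}$ with $\|u_n\|_X\to\infty$. Each of them satisfies $\l_n\to\l^*$ and concentrates exactly at the two poles $\pm e_3$. Moreover, \eqref{P} has a nonradial solution for every $\l<\l^*$ with $\l\neq-\frac12$.
\end{theorem}

The finite energy assumption in Theorem \ref{T1} cannot be dropped.

\begin{theorem}\label{T4}
If $-\frac14<\l<0$, the equation in \eqref{P} has a nonradial positive solution in $C^\infty(\R^3\setminus\{0\})$, with $|x|^{1/2}u$ periodic in $\log|x|$.
\end{theorem}

\begin{remark}{\rm
V\'eron asked whether, for $\l\ne0$, all positive solutions in $\R^N\setminus\{0\}$ are radial. Jin, Li and Xu \cite{JLX} showed that this is true for $\l>0$ and false for $\l<-\frac{N-2}4$, and left the remaining range open. For $N=3$ that range is settled by Theorem \ref{T4} and, at $\l=-\frac14$, by Theorem \ref{T3}.}
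\end{remark}

\begin{remark}{\rm
Our proof gives no explicit value of $\bar\l$. Theorem \ref{T3} forces $\bar\l\ge\l^*$. We conjecture that one can take $\bar\l=\l^*$, but we do not prove it. We also leave open the existence of a nonradial finite energy solution at $\l=-\frac12$.}
\end{remark}

The proofs start from the function $v=u^{-2}$. We use the Obata identity, whose role in semilinear equations goes back to Gidas and Spruck \cite{GS}. See also \cite{DEL} and, for dimension three, Catino and Monticelli \cite{CM}. In dimension three this identity is homogeneous of degree zero in $v$, and it gives a universal local $L^2$ bound for the trace-free part of $D^2v/v$. Since $H^2\subset C^{1/2}$, the function $v$ is uniformly close to a quadratic polynomial on every small ball. The local blow-up picture follows quickly. This picture is essentially due to Schoen and to Li and Zhu \cite{LZ}, who obtained it from sharp pointwise estimates. Conditions like \eqref{res} appear in Bahri, Li and Rey \cite{BLR}, and resonant values of the parameter were found on $S^3$ by Hebey and Wei \cite{HW}.

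Deducing uniqueness from compactness is an idea used by Brezis and Li \cite{BL}. Here the limit problem $\l=0$ has a noncompact family of solutions, and a single bubble is allowed by \eqref{res}. We exclude all these limits but one by a balancing condition of Kazdan--Warner type. The same condition then removes the kernel of the linearized operator.

Section \ref{s2} contains the local analysis. Theorems \ref{T2} and \ref{T1} are proved in Section \ref{s3}, and Theorems \ref{T3} and \ref{T4} in Section \ref{s4}. Two auxiliary lemmas are left to the Appendix.

\section{Main properties of the function $u^{-2}$}\label{s2}

In this section $\Om\subset\R^3$ is open and connected, $V$ is smooth, and $u$ is a smooth positive solution of
\begin{equation}\label{loc}
-\Delta u+Vu=u^5\quad\hbox{in }\Om.
\end{equation}
We set
\[
v=u^{-2},\qquad E=D^2v-\tfrac13(\Delta v)I,\qquad \cQ=\{\alpha|x|^2+\beta\cdot x+\gamma:\ \alpha,\gamma\in\R,\ \beta\in\R^3\}.
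\]

\begin{lemma}\label{L21}
Let $K\subset\Om$ be compact. Then
\begin{equation}\label{int}
\int_K\Big(u^4+\frac{|E|^2}{v^2}\Big)\le C_0,
\end{equation}
and for every ball $B_r\subset K$ there is $q\in\cQ$ such that
\begin{equation}\label{quad}
\sup_{B_r}|v-q|\le C_0\,r^{\frac12}\sup_{B_r}v .
\end{equation}
The constant depends only on $K$, on a compact neighborhood of $K$ in $\Om$, and on the $C^1$ norm of $V$ there.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\Om)$. Testing \eqref{loc} with $\chi^2/u$ gives
\[
\int\chi^2\big(|\na\log u|^2+u^4\big)=\int V\chi^2+2\int\chi\na\chi\cdot\na\log u .
\]
Hence $u^4$ and $|\na\log v|^2$ are bounded in $L^1_{loc}$. The equation for $v$ is
\[
v\Delta v=\tfrac32|\na v|^2-2Vv^2+2 .
\]
Its gradient reads $v\na\Delta v=3E\na v-2\na(Vv^2)$. Since $\operatorname{div}E=\frac23\na\Delta v$, we get
\[
\operatorname{div}(v^{-2}E)=-\tfrac43v^{-3}\na(Vv^2).
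\]
We multiply by $\chi^2\na v$ and use $E:D^2v=|E|^2$, obtaining
\[
\int\chi^2\frac{|E|^2}{v^2}=-2\int\chi\frac Ev(\na\log v,\na\chi)+\frac43\int\chi^2\big(\na V\cdot\na\log v+2V|\na\log v|^2\big).
\]
Young's inequality gives \eqref{int}. By Lemma \ref{korn}, the embedding $H^2\subset L^\infty$ and scaling, there is $q\in\cQ$ with $\sup_{B_r}|v-q|\le Cr^{1/2}\|E\|_{L^2(B_r)}$. Together with \eqref{int} this proves \eqref{quad}.
\end{proof}

Property \eqref{quad} is preserved under multiplication by positive constants and under uniform limits. The next lemma applies to any function which has it.

\begin{lemma}\label{L22}
Let $v\ge0$ be continuous on $\overline{B}_{r_0}(y)$, $r_0\le1$, with minimum $\mu$ attained at $y$. Put $M(r)=\sup_{B_r(y)}v$, and assume that \eqref{quad} holds on $B_r(y)$ for all $r\le r_0$. Then, with $C=C(C_0,r_0)$,
\begin{gather}
\Big|v(x)-\mu-(M(r)-\mu)\frac{|x-y|^2}{r^2}\Big|\le Cr^{\frac14}M(r)\quad\hbox{in }\overline B_r(y),\label{d1}\\
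M(r)-\mu\le Cr^2M(r_0)+Cr^{\frac14}\mu .\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
In \eqref{d1} we may assume that $\delta=C_0r^{1/2}\le1$ and $M(r)>0$. Rescale so that the ball is $B_1(0)$ and $\sup v=1$. The polynomial $q=\alpha|x|^2+\beta\cdot x+\gamma$ of \eqref{quad} satisfies $|\alpha|\le C$, $|\gamma-\mu|\le\delta$ and $\alpha|x|^2+\beta\cdot x\ge-2\delta$ in $\overline B_1$. If $\beta\neq0$, the choice $x=-\sqrt\delta\,\beta/|\beta|$ gives $|\beta|\le C\sqrt\delta$. Therefore $|v-\mu-\alpha|x|^2|\le C\sqrt\delta$. As $v\ge\mu$ and $\sup v=1$, this forces $|\alpha-(1-\mu)|\le C\sqrt\delta$, and \eqref{d1} follows.

Let $\omega(r)=M(r)-\mu$. By \eqref{d1},
\[
\omega(r/2)\le\tfrac14(1+Cr^{1/4})\,\omega(r)+Cr^{1/4}\mu .
\]
We iterate along $r_i=2^{-i}r_0$. Since $\prod_i(1+Cr_i^{1/4})<\infty$, we get
\[
\omega(r_n)\le C4^{-n}\omega(r_0)+C\mu\sum_{i<n}4^{i-n}r_i^{1/4}\le C4^{-n}M(r_0)+C\mu\, r_n^{1/4}.
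\]
This gives \eqref{d2}, because $\omega$ is nondecreasing.
\end{proof}

\begin{proposition}\label{P23}
Let $V_n\to V$ in $C^1_{loc}(\Om)$, and let $u_n>0$ solve \eqref{loc} with the smooth potential $V_n$. (It is enough that $u_n$ be defined near each compact set for large $n$.) Along a subsequence, there are positive numbers $c_n\to c\in[0,\infty)$ and a continuous function $W:\Om\to(0,\infty]$ with the following properties.
\begin{itemize}
\item[i)] $(u_n/c_n)^{-2}\to W^{-2}$ locally uniformly, and $Z=\{W=\infty\}$ has no accumulation point in $\Om$.
\item[ii)] $u_n/c_n\to W$ in $L^2_{loc}(\Om)$ and in $C^2_{loc}(\Om\setminus Z)$, and $-\Delta W+VW=c^4W^5$ in $\Om\setminus Z$.
\item[iii)] If $Z\ne\emptyset$ then $c=0$, and near each $\xi\in Z$ we have, for some $a>0$,
\begin{equation}\label{zero}
W(x)=\frac a{4\pi|x-\xi|}+O(|x-\xi|).
\end{equation}
\item[iv)] $u_n$ is bounded in $L^6_{loc}(\Om)$.
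\end{itemize}
\end{proposition}

\begin{proof}
Fix a ball $B\Subset\Om$ and put $c_n=\inf_Bu_n$. This sequence is bounded by \eqref{int}. The functions $u_n$ are positive supersolutions of $-\Delta+V_n$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, for every compact set $K$,
\begin{equation}\label{wh}
c_n\le C\inf_Ku_n,\qquad \|u_n\|_{L^{5/2}(K)}\le Cc_n .
\end{equation}
So $v_n=(u_n/c_n)^{-2}$ is locally bounded. By \eqref{int} and Lemma \ref{korn} it is bounded in $H^2_{loc}$. Hence a subsequence converges locally uniformly to a function $v\ge0$ which satisfies \eqref{quad}.

Put $W=v^{-1/2}$. By \eqref{wh} and Fatou's lemma $W\in L^{5/2}_{loc}$, so $v>0$ a.e., and $u_n/c_n\to W$ in $L^2_{loc}$. If $v(\xi)=0$, then \eqref{d1} with $\mu=0$ gives $v\ge(1-Cr^{1/4})M(r)>0$ on $\de B_r(\xi)$ for all small $r$. So the zeros of $v$ are isolated. Elliptic estimates complete the proof of i) and ii).

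Let $\xi\in Z$ and $r=|x-\xi|$. By \eqref{d2} we have $W\ge C^{-1}r^{-1}$ near $\xi$, so $W^4$ is not integrable there. On the other hand $c_n^4\int_K(u_n/c_n)^4\le C$ by \eqref{int}. Therefore $c=0$, and $W$ is a positive unbounded solution of a linear equation in a punctured ball. By B\^ocher's theorem, $-\Delta W+VW=a\delta_\xi$ near $\xi$ with $a>0$. Consequently $W-\frac a{4\pi r}-\frac{aV(\xi)}{8\pi}r$ is of class $C^1$, and
\[
W=\frac a{4\pi r}+b+e(x),\qquad e=O(r),\quad\na e=O(1).
\]
The Pohozaev identity on $B_r(\xi)$ is
\begin{multline*}
\int_{\de B_r}\Big(\frac12u_n\de_ru_n+r(\de_ru_n)^2-\frac r2|\na u_n|^2-\frac r2V_nu_n^2+\frac r6u_n^6\Big)\\
=-\int_{B_r}\Big(V_n+\frac12(x-\xi)\cdot\na V_n\Big)u_n^2 .
\end{multline*}
We divide by $c_n^2$ and let $n\to\infty$, using ii). The term with $u_n^6$ disappears. The left-hand side becomes $-\frac12ab+O(r)$ and the right-hand side $O(r)$. Hence $b=0$, which proves iii).

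It remains to prove iv) near a point $\xi\in Z$. Let $y_n\to\xi$ be a maximum point of $u_n$ in a small fixed ball around $\xi$. Set $\mu_n=v_n(y_n)$ and $\ell_n=u_n(y_n)^{-2}=\mu_n/c_n^2$. We have $\ell_n\to0$, since otherwise the Harnack inequality would bound a subsequence of $u_n/c_n$ near $\xi$. The functions $u_n(y_n+\ell_nx)/u_n(y_n)\le1$ subconverge to a solution of $-\Delta U=U^5$ with $U(0)=1$, which is not constant in $B_1$. Thus $\sup_{B_{\ell_n}(y_n)}v_n-\mu_n\ge C^{-1}\mu_n$. Now \eqref{d2} gives $\mu_n\le C\ell_n^2$, that is, $u_n(y_n)\le C/c_n$. Testing the equation with a cut-off function and using \eqref{wh}, we find $\int_Ku_n^5\le Cc_n$. These two bounds give iv).
\end{proof}

\section{The set of finite energy solutions}\label{s3}

\subsection{Basic properties}\label{s31}
Let $\l\le0$ and let $u$ solve \eqref{P}. The function $w(t,\theta)=e^{t/2}u(e^t\theta)$ belongs to $H^1(\R\times S^2)$ and solves
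\begin{equation}\label{cyl}
-w_{tt}-\Delta_\theta w+\L w=w^5,\qquad \L=\frac{\nu^2}4\ge\frac14 .
\end{equation}
It is smooth and tends to zero as $|t|\to\infty$. Dilations become translations in $t$, and the Kelvin transform becomes $t\mapsto-t$. By the moving plane method (see \cite{CW}), $w$ is symmetric about some $t=t_0$ and $w_t<0$ for $t>t_0$. So for $u\in\cS_\l$ the function $w$ is even in $t$, and $w_t<0$ for $t>0$. Its maximum is attained on $\{t=0\}$, and \eqref{cyl} gives
\begin{equation}\label{low}
\max w\ge\L^{1/4}.
\end{equation}

For a skew-symmetric matrix $A$ we write $\de_A=Ax\cdot\na$. The functions $\de_Au$ and $x\cdot\na u+\frac12u=|x|^{-1/2}w_t$ solve the linearized equation at $u$. The first one has zero mean on every sphere $|x|=r$.

The next estimate is the usual consequence of stability, as in \cite{F}.

\begin{lemma}\label{L31}
Suppose that the linearized equation at $u$ has a solution without zeros in an open set $D\subset\R^3\setminus\{0\}$. Then
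\begin{equation}\label{stab}
\int u^6\eta^6\le4\int|\na\eta|^3\qquad\hbox{for all }\eta\in C_c^\infty(D),\ 0\le\eta\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The assumption implies $\int\big(|\na\zeta|^2-\l|x|^{-2}\zeta^2\big)\ge5\int u^4\zeta^2$ for $\zeta\in C^\infty_c(D)$. For $\zeta=u\eta^3$ the equation turns this into $4\int u^6\eta^6\le9\int u^2\eta^4|\na\eta|^2$. We conclude by H\"older's inequality.
\end{proof}

\begin{lemma}\label{L32}
There is $T>0$ such that, for all $\l\le0$, $u\in\cS_\l$ and $s\ge0$,
\begin{gather}
w(T+s,\theta)\le2e^{-\nu s/2}\max_{S^2}w(T,\cdot),\qquad \max_{S^2}w(T,\cdot)^4\le\tfrac1{20},\label{t1}\\
\|\de_Aw(T+s,\cdot)\|_{L^2(S^2)}\le e^{-\sqrt2s}\,\|\de_Aw(T,\cdot)\|_{L^2(S^2)}.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
We apply \eqref{stab} in $\{|x|>1\}$ with $\eta=\eta(t)$, so that $\int|\na\eta|^3dx=4\pi\int|\eta'|^3dt$. This gives $\int_{\{t>\tau\}}w^6\le C\tau^{-2}$. Since $-\Delta w\le w^5$ on the cylinder, the standard $\varepsilon$-regularity estimate provides a universal $T$ such that $w^4\le\frac1{20}$ for $t\ge T$.

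In that region $\L-w^4\ge\frac15$. Comparison with $e^{-s/\sqrt5}$ yields $w^4(T+s,\cdot)\le e^{-s}$. The function $B=e^{-\nu s/2}(2-e^{-s})$ then satisfies
\[
-B''+\L B=(\nu+1)e^{-\nu s/2}e^{-s}\ge w^4B,
\]
and a second comparison proves \eqref{t1}.

Let $\phi=\de_Aw$ and $y(t)=\|\phi(t,\cdot)\|_{L^2(S^2)}$. For $t\ge T$ we have $5w^4\le\L$, and $\phi$ has zero mean on $S^2$. Therefore $\frac12(y^2)''\ge\int_{S^2}\phi_t^2+2y^2$, and so $y''\ge2y$ wherever $y>0$. As $y\to0$ at infinity, \eqref{t2} follows.
\end{proof}

\begin{lemma}\label{L33}
If $\l<0$ and $u\in\cS_\l$, then for $i=1,2,3$
\begin{equation}\label{KW}
\int_{\R\times S^2}w^2\,\theta_i\cosh t=0,\qquad\int_{\R\times S^2}w\,(\de_Aw)\,\theta_i\cosh t=0 .
\end{equation}
\end{lemma}

\begin{proof}
We multiply \eqref{P} by $\de_iu$ and integrate over $r<|x|<1/r$. By \eqref{t1} and gradient estimates, the boundary terms are $O(r^{\nu-1})$, and $\nu>1$. Hence $\l\int u^2x_i|x|^{-4}dx=0$, that is, $\int w^2\theta_ie^{-t}=0$. The first identity follows because $w$ is even. For the second, note that $\de_A\theta_i$ is a linear function of $\theta$, and integrate by parts on $S^2$.
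\end{proof}

We also need the kernel of the linearized operator at $u_\l$, which was computed in \cite{DGG}. In the variables $(t,\theta)$, it contains a nonzero function with zero spherical means only if
\begin{equation}\label{ker}
\l=\tfrac14-\tfrac18\,l(l+1)\quad\hbox{for an integer }l\ge1 .
\end{equation}
In that case these functions are $(\cosh\nu t)^{-3/2}Y_l(\theta)$, where $Y_l$ is a spherical harmonic of degree $l$.

\begin{lemma}\label{L34}
Let $\l_n\to\l$ with $\l_n\le0$, and let $u_n\in\cS_{\l_n}$ converge to $u_\l$ locally uniformly in $\R^3\setminus\{0\}$. Assume that $\de_{A_n}u_n\not\equiv0$. Then \eqref{ker} holds. Moreover, along a subsequence, suitable positive multiples $\phi_n$ of $\de_{A_n}w_n$ converge locally uniformly to $(\cosh\nu t)^{-3/2}Y_l(\theta)$ with $Y_l\ne0$, and $\|\phi_n(t,\cdot)\|_{L^2(S^2)}\le Ce^{-\sqrt2|t|}$.
\end{lemma}

\begin{proof}
By \eqref{t2} we can normalize $\max_{|t|\le T}\|\phi_n(t,\cdot)\|_{L^2(S^2)}=1$, and then the last bound holds. By elliptic estimates a subsequence converges to a nonzero $H^1$ solution of the linearized equation at $u_\l$ with zero spherical means.
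\end{proof}

\subsection{The blow-up analysis}
The following statement contains part ii) of Theorem \ref{T2}, and it also allows $\l=0$.

\begin{proposition}\label{P35}
Let $\l_n\to\l$ with $\l_n\le0$, and let $u_n\in\cS_{\l_n}$. Then $u_n$ is bounded in $D^{1,2}(\R^3)$, and along a subsequence alternative a) or b) of Theorem \ref{T2} holds. In case a) the convergence also holds in $C^2_{loc}(\R^3\setminus\{0\})$, and in case b) it also holds in $L^2_{loc}(\R^3\setminus\{0\})$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{P23} in $\Om=\R^3\setminus\{0\}$ with $V_n=-\l_n|x|^{-2}$. Its part iv) and \eqref{t1} bound $\int u_n^6$ along a subsequence of any given subsequence. Since $\int|\na u_n|^2\le\int u_n^6$, the whole sequence is bounded in $D^{1,2}$.

The function $e^{t/2}W(e^t\theta)$ is even in $t$ and nonincreasing in $|t|$. A point of $Z$ outside $S^2$ would therefore produce a whole segment in $Z$. So $Z=\{\xi_1,\dots,\xi_k\}\subset S^2$.

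If $Z=\emptyset$, then $c>0$ by \eqref{low}, and $u_n\to cW$ in $C^2_{loc}$. By \eqref{t1} we have $w_n\le Ce^{-|t|/2}$ on the whole cylinder. This bounds $u_n$ in $L^\infty$. It also shows that $w_n^5$ converges in $L^2$, so $w_n$ converges in $H^1$ by \eqref{cyl}. This is case a).

If $Z\ne\emptyset$, then $c=0$. Let $a_i>0$ be given by \eqref{zero}, and put $G_i=G_\l(\xi_i,\cdot)$. On the cylinder, $W-\sum_ia_iG_i$ corresponds to a bounded solution of $-\Delta\psi+\L\psi=0$, so it vanishes. The absence of a constant term in \eqref{zero} is then the first condition in \eqref{res}.

For the second condition, let $V=-\l|x|^{-2}$ and define
\[
P(f)=(\de_Af)\na f-\tfrac12\big(|\na f|^2+Vf^2\big)Ax .
\]
This field is divergence free wherever $-\Delta f+Vf=0$. The analogous field for $u_n$, with $V_n$ and the additional term $\frac16u_n^6Ax$, is divergence free in $\Om$. Dividing by $c_n^2$ and passing to the limit, we see that $P(W)$ has zero flux through $\de B_r(\xi_i)$ for small $r$.

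Write $W=a_iG_i+H$. The flux of $P(H)$ is zero because $H$ is regular at $\xi_i$. The flux of $P(G_i)$ is zero too, since its fluxes through the spheres $|x|=\rho$ and $|x|=1/\rho$ are $O(\rho^{\nu})$ as $\rho\to0$. As $r\to0$, the flux of the mixed terms tends to $-a_i\de_AH(\xi_i)$. Hence $\de_AH(\xi_i)=0$ for every $A$, as required.
\end{proof}

\subsection{The resonant values}
\begin{proof}[Proof of Theorem \ref{T2}, i)]
Let $\l<0$. Then $m(\l)<0$ by Lemma \ref{green}, so $k\ge2$ in \eqref{res}. The first condition in \eqref{res} gives $a_i|m(\l)|\ge a_jG_\l(\xi_i,\xi_j)$ for $i\neq j$. Exchanging $i$ and $j$ and multiplying, we get
\begin{equation}\label{sep}
|m(\l)|\ge G_\l(\xi_i,\xi_j)\ge G_\l(e_3,-e_3).
\end{equation}
By \eqref{series},
\begin{equation}\label{anti}
4\pi\big(m(\l)+G_\l(e_3,-e_3)\big)=\frac12-2\sum_{l\ even}\delta_l(\l).
\end{equation}
This is strictly increasing in $\l$ and vanishes at $\l^*$. So \eqref{sep} implies $\l\le\l^*$. Conversely, for $\l=\l^*$ two antipodal points with $a_1=a_2$ solve \eqref{res}, the second condition holding by symmetry. Thus $\max\cR=\l^*$.

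Now let $\l$ vary in a compact interval $J\subset(-\infty,0)$. By \eqref{series} and \eqref{sep} we have $|\xi_i-\xi_j|^{-1}\le8\pi|m(\l)|$. So the points are uniformly separated and $k$ is bounded.

Fix $k$. Let $\rho(\l,\xi)$ be the largest eigenvalue of the symmetric matrix with diagonal entries $m(\l)$ and off-diagonal entries $G_\l(\xi_i,\xi_j)$. By the Perron--Frobenius theorem, $\rho$ is simple and is the only eigenvalue with a positive eigenvector. By Lemma \ref{green}, $\rho$ is real analytic and $\de_\l\rho>0$. Conditions \eqref{res} say exactly that $\rho=0$ and $\na_\xi\rho=0$. The set $\Gamma$ of such pairs $(\l,\xi)$ with $\l\in J$ is therefore compact and semianalytic.

If $\l$ took infinitely many values on $\Gamma$, the curve selection lemma would give an analytic arc in $\Gamma$ along which $\l$ is not constant. But along any such arc $0=d\rho=\de_\l\rho\,d\l$, a contradiction.
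\end{proof}

\subsection{The uniqueness result}
\begin{proof}[Proof of Theorem \ref{T1}]
Otherwise there are $\l_n\to0^-$ and nonradial $u_n\in\cS_{\l_n}$. We apply Proposition \ref{P35} with $\l=0$.

In case a) the limit belongs to $\cS_0$. By \cite{CGS} and Kelvin invariance, it is a multiple of $(1+|x|^2-2b\cdot x)^{-1/2}$ with $|b|<1$. In case b) we have $m(0)=0$, so \eqref{res} forces $k=1$. The limit of $u_n/c_n$ then has the same form, with $|b|=1$. In both cases a multiple $\hat w_n$ of $w_n$ satisfies
\[
\hat w_n^2\to\frac1{\cosh t-b\cdot\theta}\quad\hbox{in }L^1_{loc}(\R\times S^2),
\]
and the convergence is in $C^2_{loc}$ for $t\ne0$.

Each $\theta_i$ has the form $\de_A\theta_j$. So an integration by parts on $S^2$ and Lemma \ref{L32} give
\[
\Big|\int_{S^2}\hat w_n^2\,\theta_i\,d\theta\Big|\le Ce^{-(\frac12+\sqrt2)|t|}\qquad\hbox{for }|t|\ge T,
\]
uniformly in $n$. As $\frac12+\sqrt2>1$, we can pass to the limit in the first identity of \eqref{KW}. We obtain
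\[
\int_\R\cosh t\,\Big(\int_{S^2}\frac{b\cdot\theta}{\cosh t-b\cdot\theta}\,d\theta\Big)dt=0 .
\]
If $b\neq0$, the inner integral is positive for every $t$. Hence $b=0$. This excludes case b) and shows that $u_n\to u_0$.

Since $u_n$ is nonradial, $\de_{A_n}u_n\not\equiv0$ for some $A_n$. Lemma \ref{L34}, with $l=1$, gives $\phi_n\to(\cosh t)^{-3/2}\,e\cdot\theta$ for some $e\in\R^3\setminus\{0\}$. By the second identity of \eqref{KW},
\[
\int_{\R\times S^2}w_n\,\phi_n\,(e\cdot\theta)\cosh t=0 .
\]
The integral over $S^2$ is bounded by $Ce^{(\frac12-\sqrt2)|t|}$, so we can again pass to the limit. The limit of $w_n$ is a positive multiple of $(\cosh t)^{-1/2}$. We get $\int(e\cdot\theta)^2(\cosh t)^{-1}=0$, which is absurd.
\end{proof}

\section{The nonradial solutions}\label{s4}

\subsection{The polar branch}
In this subsection $\de_A=x_2\de_3-x_3\de_2$ and $D=\{x_2>0,\ x_3>0\}$. Let $u$ be a nonradial solution which is polar or equatorial. Then $\de_Au$ is odd in $x_2$ and in $x_3$. It has a constant sign in $D$, and it has no zeros there by the strong maximum principle.

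\begin{lemma}\label{L41}
If $(\l,u)\in\cC_{pol}\cup\cC_{eq}$, then $\l\le\bar\l$. If moreover $u$ is radial, then $\l=-\frac12$.
\end{lemma}

\begin{proof}
The pair is a limit of pairs $(\l_n,u_n)$ with $u_n$ nonradial and polar or equatorial. For $\l=0$ all solutions with these symmetries are radial by \cite{CGS}. So $\l_n\le\bar\l$ by Theorem \ref{T1}.

If $u=u_\l$, we apply Lemma \ref{L34}. The harmonic $Y_l$ is odd in $\theta_2$ and in $\theta_3$, and it has a constant sign in $D\cap S^2$. Thus it is not orthogonal to $\theta_2\theta_3$. Therefore $l=2$ and $\l=-\frac12$.
\end{proof}

\begin{lemma}\label{L42}
If $\l$ is negative enough, every polar element of $\cS_\l$ is radial.
\end{lemma}

\begin{proof}
Suppose that $\l_n\to-\infty$ and that $u_n\in\cS_{\l_n}$ are polar and nonradial. Put $\ell_n=|\l_n|^{-1/2}$ and $\tilde u_n(y)=\ell_n^{1/2}u_n(e_3+\ell_ny)$. These functions solve \eqref{loc} with $V_n=|e_3+\ell_ny|^{-2}\to1$, so Proposition \ref{P23} applies with $\Om=\R^3$.

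In the upper half of the cylinder, $w_n$ is a function of $|t|$ and of the angle from $e_3$, nonincreasing in both. By Proposition \ref{P23} i), $W$ is then a function of $|y_3|$ and $|y'|$, where $y'=(y_1,y_2)$, nonincreasing in both. In particular $Z\subset\{0\}$.

If $Z=\{0\}$, then $W$ solves $-\Delta W+W=a\delta_0$ and is bounded at infinity. So $W=ae^{-|y|}/(4\pi|y|)$, which contradicts \eqref{zero}.

Hence $Z=\emptyset$. By \eqref{low} we have $\tilde u_n(0)\ge1$. So $c>0$, and $U=cW$ is a bounded positive solution of $-\Delta U+U=U^5$ in $\R^3$. Inequality \eqref{stab} holds for $u_n$ in $\{|x|>1\}$ and in $D$, and it is scale invariant. It therefore holds for $U$ in $\{y_3>0\}$ and in $\{y_2>0\}$. It follows that
\[
\int_{B_R(2Re_3)}U^6+\int_{B_R(2Re_2)}U^6\le C\qquad\hbox{for all }R>0 .
\]
The limits $U_1(y')=\lim_{|y_3|\to\infty}U$ and $U_2(y_3)=\lim_{|y'|\to\infty}U$ are continuous, since $\na U$ is bounded, and they lie below $U$. Letting $R\to\infty$ we get $U_1=U_2=0$. By monotonicity $U\to0$ at infinity, and hence $U$ decays exponentially. The Pohozaev identity now gives $\int U^2=0$, a contradiction.
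\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{L41} and \ref{L42}, on $\cC_{pol}$ the parameter $\l$ stays in a compact subset of $(-\infty,0)$. By Theorem \ref{TB} there are then sequences $(\l_n,u_n)\in\cC_{pol}$ with $\|u_n\|_X\to\infty$.

Take any such sequence, and a subsequence with $\l_n\to\l$. Alternative b) of Theorem \ref{T2} must hold. The finite set $\{\xi_i\}$ is invariant under rotations about the $x_3$-axis, and the limit is even in $x_3$. So this set is $\{\pm e_3\}$ and $a_1=a_2$. By \eqref{res} and \eqref{anti} we get $\l=\l^*$.

The projection of $\cC_{pol}$ on the $\l$-axis is thus an interval which contains $-\frac12$ and has $\l^*$ in its closure. By Lemma \ref{L41}, there is a nonradial solution for each $\l\in(-\frac12,\l^*)$.

For equatorial solutions alternative b) cannot occur. Indeed, the limit would be infinite at the poles and hence, by monotonicity, on all of $S^2$. So the unbounded continuum $\cC_{eq}$ is bounded over bounded sets of $\l$, and its projection contains $(-\infty,-\frac12]$. Lemma \ref{L41} gives a nonradial solution for each $\l<-\frac12$.
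\end{proof}

\subsection{Singular solutions}
\begin{proof}[Proof of Theorem \ref{T4}]
Here $\frac14<\L<\frac12$. For $a\in I=(\L^{1/4},(3\L)^{1/4})$, let $y_a$ solve $-y''+\L y=y^5$ with $y(0)=a$ and $y'(0)=0$. This function is positive and periodic, and it decreases on its first half-period $(0,L_a)$. Let $\kappa_0(a)<\kappa_1(a)<\dots$ be the Neumann eigenvalues of $-\de_t^2+\L-5y_a^4$ on $(0,L_a)$. Let $n(a)$ be the number of pairs $(i,l)$ with $l\ge1$ and $\kappa_i(a)+l(l+1)<0$.

As $a\to\L^{1/4}$ we have $\kappa_0\to-4\L>-2$. As $a\to(3\L)^{1/4}$ we have $L_a\to\infty$, and $y_a$ approaches $(3\L)^{1/4}(\cosh\nu t)^{-1/2}$ uniformly on $(0,L_a)$. On even functions, the limit operator has a single negative eigenvalue, namely $-8\L\in(-4,-2)$. So $n(a)=0$ near the left end of $I$ and $n(a)=1$ near the right end. Near both ends, none of the numbers $\kappa_i+l(l+1)$ with $l\ge1$ vanishes.

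For $L>0$ and axially symmetric $\phi\in C([0,1]\times S^2)$, set
\[
F_a(\phi,L)=\Big(\phi-\big(-L^{-2}\de_s^2-\Delta_\theta+\L\big)^{-1}\phi_+^5,\ \ \frac1{4\pi}\int_{S^2}\phi(0,\theta)\,d\theta-a\Big),
\]
with Neumann conditions at $s=0,1$. This is a compact perturbation of the identity, and it vanishes at $z_a=(y_a(L_a\,\cdot),L_a)$. Its derivative at $z_a$ splits into two blocks. The first acts on the pairs $(\psi(s),\ell)$, and the second on the functions with zero spherical means.

The first block is invertible for every $a$. Indeed, if $(\psi,\ell)$ lies in its kernel, then $\psi(t/L_a)-\ell\,t\,y_a'(t)/L_a$ solves the linearized ODE with zero initial data, so it vanishes. Then $\psi'(1)=0$ and $y_a''(L_a)\neq0$ give $\ell=0$ and $\psi=0$.

Near the ends of $I$, the Leray--Schauder index of $z_a$ is therefore $\pm(-1)^{n(a)}$, with a sign independent of $a$. Since the index changes, zeros of $F_a$ bifurcate from the curve $z_a$. They are positive, and they depend on $\theta$ because the first block is invertible. By even reflection they extend to $2L$-periodic solutions of \eqref{cyl}.
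\end{proof}

\section{Appendix}

\begin{lemma}\label{korn}
For every $f\in H^2(B_1)$ there is $q\in\cQ$ such that
\[
\|f-q\|_{H^2(B_1)}\le C\|D^2f-\tfrac13(\Delta f)I\|_{L^2(B_1)} .
\]
\end{lemma}

\begin{proof}
Let $E=D^2f-\frac13(\Delta f)I$, and let $6\alpha$ be the mean of $\Delta f$. We use Ne\v cas' inequality \cite{N}, which states that $\|g\|_{L^2(B_1)}\le C\|\na g\|_{H^{-1}(B_1)}$ when $g$ has zero mean. Since $\na\Delta f=\frac32\operatorname{div}E$, it gives $\|\Delta f-6\alpha\|_{L^2}\le C\|E\|_{L^2}$. Hence $\|D^2(f-\alpha|x|^2)\|_{L^2}\le C\|E\|_{L^2}$, and the Poincar\'e inequality concludes the proof.
\end{proof}

\begin{lemma}\label{green}
Let $\delta_l(\l)=1-\frac{2l+1}{\sqrt{(2l+1)^2-4\l}}$, and let $P_l$ be the Legendre polynomials. For $\l\le0$ and distinct $\xi,\xi'\in S^2$,
\begin{equation}\label{series}
4\pi G_\l(\xi,\xi')=\frac1{|\xi-\xi'|}-\sum_{l\ge0}\delta_l(\l)P_l(\xi\cdot\xi'),\qquad 4\pi m(\l)=-\sum_{l\ge0}\delta_l(\l).
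\end{equation}
Both functions are real analytic in all their variables and have positive derivative in $\l$. Moreover $G_\l(\xi,\xi')\ge G_\l(\xi,-\xi)>0$.
\end{lemma}

\begin{proof}
Let $\sigma_l=((l+\frac12)^2-\l)^{1/2}$. Separation of variables on the cylinder gives
\[
G_\l(\xi,e^t\theta)=e^{-t/2}\sum_{l\ge0}\frac{2l+1}{8\pi\sigma_l}e^{-\sigma_l|t|}P_l(\xi\cdot\theta).
\]
We subtract the same series for $\l=0$. The terms of the difference are $O(l^{-2})$, uniformly for $|t|\le1$, and \eqref{series} follows. The assertions on $m$ are now clear.

If $p_s$ is the heat kernel of $S^2$, then
\[
G_\l(\xi,\xi')=\int_0^\infty(4\pi s)^{-1/2}e^{(\l-\frac14)s}p_s(\xi,\xi')\,ds .
\]
The kernel $p_s$ is positive and decreases with the distance. This gives $\de_\l G_\l>0$ and the last inequality. Finally, $G_\l$ is holomorphic in $\l$ for $\operatorname{Re}\l<\frac14$, and away from its pole it solves an elliptic equation with analytic coefficients. So it is jointly analytic.
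\end{proof}

\end{document}
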